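\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp distance estimates and exactly self-similar metrics\\ for random quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"aumler and Hutchcroft proved that expected distances in a self-similar random quotient of the line scale as $\eps^{1-\theta+o(1)}$. We improve the lower bound to $c\,\eps^{1-\theta}(\log\frac1\eps)^{\theta-1}$, and show that when $\theta>0$ the quotient carries a pseudometric that is exactly self-similar with exponent $\theta$. Our proofs work in every dimension and replace independence by a decoupling inequality, which yields the existence of the exponent for the trace of every fractional Brownian motion. In this generality the results are optimal for each $\theta\in(0,1)$: the logarithmic lower bound can be attained, the upper bound admits no rate, and the renormalized distances need not converge in probability.
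\end{abstract}

\section{Introduction}

\subsection{Distances in self-similar random quotients}

Fix a dimension $\nu\geq1$ and let $\cX$ be a random closed set of unordered pairs of distinct points of $\R^\nu$, which we regard as gluing instructions. We use the supremum norm on $\R^\nu$. Cubes are closed and axis-parallel, $U=[0,1]^\nu$, and $\cX|_Q$ denotes the set of pairs contained in the cube $Q$. Following B\"aumler and Hutchcroft \cite{BH}, we charge $\eps$ for each jump across a pair and define
\[
d^{(\eps)}_Q(x,y)=\inf\Bigl\{\eps n+\sum_{i=0}^n|u_i-v_i|\;:\;u_0=x,\ v_n=y,\ u_i,v_i\in Q,\ \{v_i,u_{i+1}\}\in\cX\text{ for }i<n\Bigr\}.
\]
An \textbf{edge} of a cube is a pair $e=\{a,b\}$ of adjacent corners, and we write $r(e)=r(a,b)$ for a pseudometric $r$. When $\nu=1$ the only edge of $U$ is $\{0,1\}$.

The main theorem of \cite{BH} concerns $\nu=1$ and the following axioms.
\begin{itemize}
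\item[(T)] The law of $\cX$ is invariant under translations.
\item[(S)] The law of $\cX$ is invariant under dilations.
\item[(I)] The restrictions of $\cX$ to cubes with disjoint interiors are independent.
\end{itemize}
It states that $\E d_U^{(\eps)}(0,1)$ and $\E\diam d^{(\eps)}_U$ are both $\eps^{1-\theta+o(1)}$ for some $\theta\in[0,1]$, with $\theta<1$ unless $\cX$ is almost surely empty. We will determine the best possible error terms, working in any dimension and under the following weakening of (I), in which $\alpha\in[0,1)$.
\begin{itemize}
\item[(W$_\alpha$)] \textbf{Weak dependence:} There exists $K\geq1$ such that if $Q_1,\dots,Q_k$ are consecutive unit cubes in a row parallel to an axis, and $F_i\geq0$ is a measurable function of $\cX|_{Q_i}$, then
\[
\E\prod_{i=1}^kF_i\leq\prod_{i=1}^k\bigl(\E F_i^{\lambda}\bigr)^{1/\lambda},\qquad\lambda=Kk^\alpha .
\]
\end{itemize}
H\"older's inequality gives this with $\lambda=k$ for every $\cX$, so we ask only for a polynomial improvement on it. Here are some examples.
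\begin{enumerate}
\item Axiom (I) implies (W$_0$) with $K=1$. This covers all the models of \cite{BH}, such as Brownian traces, the continuum random tree and matings of trees. It also covers long-range percolation on $\R^\nu$ with intensity proportional to $|x-y|^{-2\nu}$.
\item Say that $\cX$ has \textbf{finite range} if, for some integer $K$, its restrictions to unit cubes at mutual distance at least $K-1$ are independent. Then (W$_0$) holds, by H\"older's inequality applied to the $K$ residue classes of $i$.
\item The self-intersection set $\{\{s,t\}:Z_s=Z_t\}$ of a fractional Brownian motion $Z$ in $\R^n$ with Hurst index $H$ satisfies (W$_\alpha$) with $\alpha=\max\{0,2H-1\}$; see Proposition~\ref{prop:fbm}.
\end{enumerate}
Since $\eps\leq d_U^{(\eps)}(e)\leq1$ for $\eps\leq1$, we can always define
\[
\theta=\limsup_{\eps\downarrow0}\frac{\log\bigl(\eps^{-1}\max_e\E d^{(\eps)}_U(e)\bigr)}{\log(1/\eps)}\in[0,1]\qquad\text{and}\qquad\kappa=\frac{1-\theta}{1-\alpha}.
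\]

\begin{theorem}\label{thm:main}
Let $\cX$ satisfy \emph{(T)}, \emph{(S)} and \emph{(W$_\alpha$)}, and suppose that $\alpha=0$ or $\theta>\alpha$. There exist $c=c(\nu,\alpha,K,\theta)>0$ and an edge $e$ of $U$ such that
\begin{equation}\label{eq:mainprob}
\p\Bigl(d_U^{(\eps)}(e)\geq c\,\eps^{1-\theta}\bigl(\log\tfrac1\eps\bigr)^{-\kappa}\text{ for every }0<\eps\leq\tfrac12\Bigr)\geq c
\end{equation}
and, for $0<\eps\leq\frac12$,
\begin{equation}\label{eq:mainmean}
c^2\eps^{1-\theta}\bigl(\log\tfrac1\eps\bigr)^{-\kappa}\leq\E d_U^{(\eps)}(e)\leq\E\diam d^{(\eps)}_U\leq\eps^{1-\theta+o(1)}.
\end{equation}
If $\nu=1$ and $\p(\cX\neq\varnothing)>0$ then $\theta<1$.
\end{theorem}

Under the hypotheses of \cite{BH} we have $\kappa=1-\theta$, and $c$ depends on $\theta$ alone. For the block graphs of that paper, \cite[Lemma 2.2]{BH} turns our lower bound into $\E D_{[0,n]}(0,n-1)\geq c'n^\theta(\log n)^{\theta-1}$. For fractional Brownian motion we will see that $\theta\geq H>\alpha$, so the theorem applies for every $H\in(0,1)$.

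\subsection{The self-similar metric}

We deduce Theorem~\ref{thm:main} from the existence of a limiting object that scales with no error term. It is obtained by averaging over the cutoff $\eps$.

\begin{theorem}\label{thm:metric}
Let $\cX$ satisfy \emph{(T)}, \emph{(S)} and \emph{(W$_\alpha$)} with $\theta>\alpha$. There are deterministic measures $\mu_n$ on $(0,\infty)$ such that, for every cube $Q$, the functions $\int d_Q^{(\eps)}\mu_n(d\eps)$ converge in $L^1(\p;C(Q^2))$ to a pseudometric $\rho_Q$. These limits have the following properties.
\begin{enumerate}
\item $\rho_Q$ is a measurable function of $\cX|_Q$ and almost surely vanishes on every pair of $\cX|_Q$. If $Q'\subseteq Q$ then $\rho_Q\leq\rho_{Q'}$ on $Q'$ almost surely.
\item If $\Phi(x)=\ell x+z$ with $\ell>0$ then $\rho_{\Phi Q}(\Phi x,\Phi y;\Phi\cX)=\ell^\theta\rho_Q(x,y;\cX)$.
\item $\sum_e\E\rho_U(e)=1$, and there is $C=C(\nu,\alpha,K,\theta)$ such that for each $u\geq1$, with probability at least $1-Ce^{-u}$,
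\begin{equation}\label{eq:modulus}
\sup_{|x-y|\leq h}\rho_U(x,y)\leq Ch^\theta\bigl(u+\log\tfrac1h\bigr)^\kappa\qquad\text{for every }0<h\leq1.
\end{equation}
\end{enumerate}
\end{theorem}

This also gives a description of $\theta$ that involves no cutoff. A compact set $S\subseteq U$ \textbf{connects} two of its points $x,y$ if, whenever $S$ is partitioned into compact sets $S_0\ni x$ and $S_1\ni y$, some pair of $\cX$ meets both parts.

\begin{corollary}\label{cor:dim}
In the setting of Theorem~\ref{thm:metric}, the following hold almost surely for all $x,y\in U$. Some set connecting $x$ and $y$ has Hausdorff dimension at most $\theta$. Every set connecting them has Hausdorff measure at least $c\rho_U(x,y)$ in the gauge $h^\theta(\log\frac1h)^\kappa$. If $\rho_U(x,y)>0$, then the minimal dimension of a connecting set is $\theta$, and $d_U^{(\eps)}(x,y)=\eps^{1-\theta+o(1)}$.
\end{corollary}

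\subsection{Optimality and counterexamples}

The strongest conclusions one might hope for are that $\E d^{(\eps)}\asymp\eps^{1-\theta}$ and that the renormalized distances converge without averaging. The first already fails under (I).

\begin{proposition}\label{prop:bm}
For the self-intersection set of one-dimensional Brownian motion we have $\theta=\frac12$, and $\E d_U^{(\eps)}(0,1)\asymp\E\diam d_U^{(\eps)}\asymp(\eps/\log\frac1\eps)^{1/2}$ as $\eps\downarrow0$.
\end{proposition}

The next theorem shows that, under (W$_0$), neither side of \eqref{eq:mainmean} can be improved for any $\theta\in(0,1)$, and that the averaging in Theorem~\ref{thm:metric} cannot be replaced by a plain limit $\eps\downarrow0$.

\begin{theorem}\label{thm:examples}
Let $\nu=1$ and $\theta\in(0,1)$, and let $\delta(\eps)>0$ tend to zero as $\eps\downarrow0$. Each of the following occurs for some $\cX$ of finite range that satisfies \emph{(T)} and \emph{(S)} and has exponent $\theta$.
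\begin{enumerate}
\item[(a)] $\E d_U^{(\eps)}(0,1)\asymp\eps^{1-\theta}(\log\frac1\eps)^{\theta-1}$ as $\eps\downarrow0$.
\item[(b)] $\E d_U^{(\eps)}(0,1)\geq\eps^{1-\theta-\delta(\eps)}$ for all sufficiently small $\eps$.
\item[(c)] There is no function $a(\eps)>0$ such that $d_U^{(\eps)}(0,1)/a(\eps)$ converges in probability, as $\eps\downarrow0$, to a finite limit that is not almost surely zero.
\end{enumerate}
\end{theorem}

Positive probability in \eqref{eq:mainprob} cannot be replaced by high probability, because of the bow-tie process of \cite[Section 1.3]{BH}. We do not know whether (b), (c), or (a) with $\theta\neq\frac12$ can occur under (I) itself. We do not claim that $\rho$ is unique or is a length metric, and we do not treat effective resistances.

\subsection{Related literature}

The closest earlier works are \cite{BH} and Shiraishi's paper \cite{Sh} on three-dimensional Brownian motion. Both prove approximate submultiplicativity for an auxiliary maximum over subintervals. This bounds that maximum from below with the loss of a full logarithm, but their passage to the point-to-point distance leaves an unquantified $o(1)$ in the exponent. We use neither submultiplicativity nor an auxiliary maximum.

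For his model, Shiraishi also constructs measurable subsequential limits of the distances and proves a dimension formula that holds with probability one, which is stronger than Corollary~\ref{cor:dim} in that case. His proof, like our proof of the corollary, uses H\"older functions compatible with the gluing for the lower bound and nested refinements of paths for the upper bound. More precise results are also known for long-range percolation \cite{DS,Ba,DFH} and matings of trees \cite{GHS}.

Our averaging procedure is modelled on Patterson's construction of conformal measures \cite{Pa}. Inequalities like (W$_\alpha$) are classical for Gaussian processes \cite{KLS,CDP}. The examples of Theorem~\ref{thm:examples} are built on the Poisson splitting behind the binary search example of \cite{BH}, and the folded functions they use are relatives of the signed cascades of \cite{BM}.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:metric}}

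We assume (T), (S) and (W$_\alpha$) throughout this section. Write $\Delta^t_Q=t\,d_Q^{(1/t)}$. This is increasing in $t$ and decreasing in $Q$, and if $\Phi(x)=\ell x+z$ then
\begin{equation}\label{eq:scaling}
\Delta^t_{\Phi Q}(\Phi x,\Phi y;\Phi\cX)=\Delta_Q^{\ell t}(x,y;\cX).
\end{equation}
We use the Orlicz norm $\|Y\|_\psi=\inf\{a>0:\E e^{|Y|/a}\leq2\}$, which dominates each $L^p$ norm up to a constant and satisfies $\|\max_{i\leq n}|Y_i|\|_\psi\leq C\log(2n)\max_i\|Y_i\|_\psi$. Set
\[
m(t)=\sum_e\E\Delta_U^t(e)\qquad\text{and}\qquad M(t)=\|\diam\Delta_U^t\|_\psi.
\]
Both are $O(t)$ on $(0,\infty)$, and $\theta=\limsup_{t\to\infty}\log m(t)/\log t$.

\subsection{Two deterministic inequalities}

For a continuous pseudometric $r$ on $U$, let $E_j(r)$ be the maximum of $r$ over the edges of the dyadic subcubes of side $2^{-j}$. Approximating each point $x$ by $2^{-j}\lfloor2^jx\rfloor$ for $j\geq i$ gives the usual chaining bound
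\begin{equation}\label{eq:chain}
\sup_{|x-y|\leq2^{-i}}r(x,y)\leq2\nu\sum_{j\geq i}E_j(r).
\end{equation}
All our lower bounds on distances come from the following observation.

\begin{lemma}\label{lem:test}
Let $r$ be a pseudometric on $U$ such that $r(u,v)\leq\omega$ whenever $|u-v|\leq1/t$ or $\{u,v\}\in\cX|_U$. Then $r(x,y)\leq3\omega\Delta_U^t(x,y)$ whenever $|x-y|\geq1/t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
A path with $n$ jumps gives $r(x,y)\leq\omega n+\omega\sum_{i=0}^n(t|u_i-v_i|+1)$. Thus $r(x,y)\leq\omega(2\Delta_U^t(x,y)+1)$, and $\Delta^t_U(x,y)\geq1$.
\end{proof}

\subsection{From means to exponential moments}

We first show that the diameter is controlled by the expected point-to-point distances at smaller scales.

\begin{lemma}\label{lem:conc}
For each $\eta\in(\alpha,1]$ there is $C=C(\nu,\alpha,K,\eta)$ such that
\[
M(t)\leq C\sup_{0<s\leq1}s^{-\eta}m(st)\qquad\text{for every }t>0.
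\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $N(t)=\max_e\|\Delta_U^t(e)\|_\psi\leq t/\log2$. Along an edge $e$ of $U$ lies a row of $k$ subcubes of side $1/k$. By \eqref{eq:scaling}, $\Delta_U^{kt}(e)\leq Y_1+\dots+Y_k$, where $Y_i$ is determined by the restriction of $\cX$ to the $i$th subcube and has the law of $\Delta_U^t(e)$. Let $a=\max\{N(t),4k^2m(t)\}$. Since $e^{y/2}-1\leq\sqrt{y/2}\,e^{y/2}$ for $y\geq0$, Cauchy--Schwarz gives
\[
\E e^{Y_i/2a}\leq1+\Bigl(\frac{\E Y_i}{2a}\,\E e^{Y_i/a}\Bigr)^{1/2}\leq1+\frac1{2k}.
\]
With $\lambda=Kk^\alpha$, hypothesis (W$_\alpha$) now yields $\E\exp(\sum_iY_i/2\lambda a)\leq(1+\frac1{2k})^{k/\lambda}\leq2$. Hence
\begin{equation}\label{eq:rec}
N(kt)\leq2Kk^\alpha\max\{N(t),4k^2m(t)\}\qquad\text{for every }t>0.
\end{equation}
Fix $k$ with $2Kk^{\alpha-\eta}\leq\frac12$. The suprema $N^*=\sup_{s\leq1}s^{-\eta}N(st)$ and $m^*=\sup_{s\leq1}s^{-\eta}m(st)$ are finite because $\eta\leq1$. Applying \eqref{eq:rec} at $st/k$ gives $N^*\leq\frac12\max\{N^*,4k^2m^*\}$, so that $N^*\leq2k^2m^*$. Finally, \eqref{eq:chain} gives $M(t)\leq C\sum_{j\geq0}(j+1)N(2^{-j}t)\leq C'm^*$.
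\end{proof}

If $\theta<\eta\leq1$ then $m(t)=O(t^\eta)$ on $(0,\infty)$. The lemma, or the trivial bound if $\theta=1$, therefore shows that
\begin{equation}\label{eq:upper}
M(t)\leq t^{\theta+o(1)}\quad\text{as }t\to\infty,\qquad\text{provided that }\theta\geq\alpha.
\end{equation}

\subsection{Averaging over scales}

From now on, constants in this section depend only on $\nu,\alpha,K$ and $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $\eta=(\alpha+\theta)/2$ and $\beta=(\eta+\theta)/2$, and choose $\delta_n\downarrow0$ with $0<\delta_n\leq\theta-\beta$. Define
\[
w_n(t)=t^{-\theta+\delta_n}\min\{1,(T_n/t)^{2\delta_n}\},\qquad Z_n=\int_0^\infty w_n(t)m(t)\frac{dt}t,\qquad r_Q^n=\frac1{Z_n}\int_0^\infty w_n(t)\Delta_Q^t\frac{dt}t.
\]
The integral $Z_n$ is finite for any $T_n$. It tends to infinity with $T_n$, since $m$ is increasing and exceeds $t^{\theta-\delta_n/2}$ for arbitrarily large $t$. We may therefore choose $T_n$ so that
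\[
Z_n\geq n\int_0^\infty t^{-\theta+\delta_n}\min\{1,t\}\frac{dt}t .
\]
We claim that the following hold.
\begin{enumerate}
\item[(i)] $\sum_e\E r^n_U(e)=1$, and $r^n_U\leq1/n$ on the pairs of $\cX|_U$.
\item[(ii)] If $\Phi(x)=\ell x+z$, then $r^n_{\Phi U}(\Phi x,\Phi y;\cX)$ lies between the two numbers $\ell^{\theta\pm\delta_n}r^n_U(x,y;\Phi^{-1}\cX)$.
\item[(iii)] $\|\diam r_U^n\|_\psi\leq C$.
\end{enumerate}
Claim (i) holds because $\Delta^t_U\leq\min\{1,t\}$ on pairs. Claim (ii) follows from \eqref{eq:scaling}, because $w_n(t/\ell)/w_n(t)$ lies between $\ell^{\theta\pm\delta_n}$. For (iii), Lemma~\ref{lem:conc} and the monotonicity of $m$ give $M(t)\leq C\sum_{j\geq0}2^{j\eta}m(2^{-j}t)$, whence
\[
\int_0^\infty w_n(t)M(t)\frac{dt}t\leq C\sum_{j\geq0}2^{j\eta}\int_0^\infty w_n(2^jt)m(t)\frac{dt}t\leq CZ_n\sum_{j\geq0}2^{j(\eta-\beta)}.
\]
In particular, $r_Q^n$ is almost surely a continuous pseudometric, by dominated convergence.

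\medskip\noindent\textbf{Passing to the limit.} Let $\pi$ be a probability measure on the pairs of dyadic points of $U$ that charges every such pair. The sequence $r^n_U$ is bounded in the Hilbert space $L^2(\p\otimes\pi)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\bar r_U^n$ of $(r_U^i)_{i\geq n}$ that converge in this space. Define $\bar r_Q^n$ with the same coefficients for every $Q$. Then $\bar r^n_Q=\int d_Q^{(\eps)}\mu_n(d\eps)$ for a deterministic measure $\mu_n$, and (i)--(iii) hold for $\bar r^n$. For each $j$ we have
\[
\|\bar r_U^n-\bar r_U^{n'}\|_\infty\leq\max_{x,y\in U\cap2^{-j}\Z^\nu}|\bar r_U^n(x,y)-\bar r_U^{n'}(x,y)|+2\max_Q\diam\bar r_Q^n+2\max_Q\diam\bar r_Q^{n'},
\]
where $Q$ ranges over the dyadic subcubes of side $2^{-j}$. The first term tends to zero in $L^1$ as $n,n'\to\infty$. The others have expectation at most $C(j+1)2^{-j\beta}$ by (ii) and (iii). Thus $\bar r^n_U$ converges in $L^1(\p;C(U^2))$ to a pseudometric $\rho_U$ that is a measurable function of $\cX|_U$.

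Set $\rho_{\Phi U}(\Phi x,\Phi y;\cX)=\ell^\theta\rho_U(x,y;\Phi^{-1}\cX)$, so that property 2 holds by definition. Since $\Phi^{-1}\cX$ has the law of $\cX$, (ii) implies that $\bar r_Q^n\to\rho_Q$ for every $Q$. Property 1 and the identity $\sum_e\E\rho_U(e)=1$ now follow from (i) and the monotonicity of $\Delta^t_Q$ in $Q$. By (iii) and Fatou's lemma,
\begin{equation}\label{eq:rhopsi}
\|\diam\rho_U\|_\psi\leq C_0.
\end{equation}

\medskip\noindent\textbf{The modulus of continuity.} Subdividing an edge as before gives $\rho_U(e)\leq k^{-\theta}\sum_{i\leq k}Y_i$, where $Y_i$ has the law of $\rho_U(e)$ and is determined by the $i$th cube of a row. By (W$_\alpha$) and \eqref{eq:rhopsi}, $\E\exp(\sum_iY_i/\lambda C_0)\leq2^{k/\lambda}$. Markov's inequality gives
\[
\p\bigl(\rho_U(e)\geq2C_0k^{1-\theta}\bigr)\leq e^{-k/\lambda}=\exp(-k^{1-\alpha}/K).
\]
Taking $k=\lceil(Ku)^{1/(1-\alpha)}\rceil$, we obtain $\p(\rho_U(e)\geq Cu^\kappa)\leq e^{-u}$ for $u\geq1$. By properties 1 and 2 and a union bound, with probability at least $1-Ce^{-u}$ we have $E_j(\rho_U)\leq C2^{-j\theta}(u+\nu j)^\kappa$ for all $j\geq0$. On this event, \eqref{eq:chain} gives \eqref{eq:modulus}.
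\end{proof}

\subsection{Distances and dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:upper}, and the lower bound in \eqref{eq:mainmean} follows from \eqref{eq:mainprob}. If $\theta=0$ then \eqref{eq:mainprob} holds because $d^{(\eps)}_U(e)\geq\eps$. Otherwise $\theta>\alpha$ and Theorem~\ref{thm:metric} applies. By \eqref{eq:rhopsi} and the Paley--Zygmund inequality, some edge satisfies $\p(\rho_U(e)\geq c_1)\geq c_1$ for a constant $c_1>0$. Choose $u$ so that \eqref{eq:modulus} fails with probability at most $c_1/2$. Then Lemma~\ref{lem:test}, applied with $r=\rho_U$ and $t=1/\eps$, gives \eqref{eq:mainprob}.

Suppose finally that $\nu=1$ and $\theta=1$. The variable $Y=\rho_U(0,1)$ has mean $1$ and satisfies $Y\leq k^{-1}\sum_{i\leq k}Y_i$ as above. Since $\lambda/k\to0$, for every $s>0$ we have
\[
\E e^{sY}\leq\bigl(\E e^{s\lambda Y/k}\bigr)^{k/\lambda}\longrightarrow e^s\qquad\text{as }k\to\infty.
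\]
Hence $Y\leq1$, and so $Y=1$, almost surely. By scaling, monotonicity and continuity, $\rho_U(x,y)\leq|x-y|$ for all $x,y$. The triangle inequality and $Y=1$ force equality. Thus $\cX|_U$ is almost surely empty, and so is $\cX$ by (T) and (S).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Almost surely \eqref{eq:modulus} holds for some finite $u$. If $S$ connects $x$ and $y$, then $F=\rho_U(x,\cdot)$ takes every value $a\in(0,\rho_U(x,y))$ on $S$, since no pair joins $\{F<a\}$ to $\{F>a\}$. Applying \eqref{eq:modulus} to a fine cover of $S$ gives the bound on Hausdorff measure.

When $\rho_U(x,y)>0$, Lemma~\ref{lem:test} gives $\Delta^t_U(x,y)\geq t^{\theta-o(1)}$. The matching upper bound follows from \eqref{eq:upper}, Borel--Cantelli along $t=2^j$, and monotonicity.

It remains to construct a small connecting set. By Borel--Cantelli, almost surely for all large $n$, every dyadic subcube $Q$ of side $2^{-n^2}$ satisfies
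\[
\diam\Delta_Q^{2^{(n+1)^2}}\leq n^3M(2^{2n+1})\leq2^{2n\theta+o(n)}.
\]
Define an $n$-chain to be a finite list of triples $(Q_i,a_i,b_i)$, where $Q_i$ is a dyadic cube of side $2^{-n^2}$ containing $a_i$ and $b_i$, and $b_i$ is equal to or paired with $a_{i+1}$. Start from the $0$-chain $(U,x,y)$. Given the $n$-chain, replace each triple by an $(n+1)$-chain from $a_i$ to $b_i$ inside $Q_i$, obtained by cutting up a nearly optimal path. This takes at most $2^{2n\theta+o(n)}$ triples, so the $n$-chain has at most $2^{\theta n^2+o(n^2)}$ triples.

The unions of the cubes in these chains decrease to a compact set $S$ of dimension at most $\theta$, which contains all the points $a_i,b_i$ from every stage. Suppose that $S$ is partitioned into compact sets $S_0\ni x$ and $S_1\ni y$. For large $n$, each $a_i$ lies in the same part as $b_i$. Hence some pair $\{b_i,a_{i+1}\}\in\cX$ meets both parts.
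\end{proof}

\section{Gaussian traces}

\subsection{Hypothesis (W$_\alpha$) for the fractional Brownian trace}

\begin{proposition}\label{prop:fbm}
Let $Z$ be a fractional Brownian motion in $\R^n$ with Hurst index $H\in(0,1)$. Then $\cX=\{\{s,t\}:Z_s=Z_t\}$ satisfies \emph{(T)}, \emph{(S)} and \emph{(W$_\alpha$)} with $\alpha=\max\{0,2H-1\}$, and $\theta\geq H$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:fbm}]
Axioms (T) and (S) are clear. Since $Z$ is locally H\"older of every order below $H$, Lemma~\ref{lem:test} with $r(s,t)=|Z_s-Z_t|$ gives $\theta\geq H$.

We use the following theorem of Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP}. Let $G_1,\dots,G_k$ be centred, jointly Gaussian vectors whose joint covariance matrix is at most $\lambda$ times its block diagonal part, as a quadratic form. Then $\E\prod_iF_i(G_i)\leq\prod_i(\E F_i(G_i)^\lambda)^{1/\lambda}$ for all measurable $F_i\geq0$. By martingale convergence, this extends to countable Gaussian families.

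Now $\cX|_{[i-1,i]}$ is determined by the increments of $Z$ in $[i-1,i]$, and the coordinates of $Z$ are independent. The integral of a step function $f$ against one coordinate has variance $c_H\|f\|_{1/2-H}^2$, where $\|f\|_s^2=\int|\hat f(\xi)|^2|\xi|^{2s}d\xi$. It therefore suffices to show that
\begin{equation}\label{eq:sob}
\Bigl\|\sum_{i=1}^kf_i\Bigr\|^2_{1/2-H}\leq Kk^\alpha\sum_{i=1}^k\|f_i\|_{1/2-H}^2
\end{equation}
for step functions $f_i$ supported in $[i-1,i)$. This is trivial for $H=\frac12$. For $0<s<\frac12$ we have
\[
\|g\|_s^2=c_s\iint(g(u)-g(v))^2|u-v|^{-1-2s}\,du\,dv.
\]
For given $u,v$, at most two of the differences $f_i(u)-f_i(v)$ are non-zero. This proves \eqref{eq:sob} for $H<\frac12$, with $K=2$.

For $H>\frac12$, put $s=H-\frac12$. Let $\chi_i$ be the piecewise linear function equal to $1$ on $[i-1,i]$ and to $0$ outside $[i-2,i+1]$. For a Schwartz function $g$, the double integral formula gives
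\[
\sum_{i=1}^k\|\chi_ig\|_s^2\leq C\|g\|_s^2+C\int g^2W,\qquad\text{where }W(v)=\sum_{i=1}^k(1+|v-i|)^{-1-2s}.
\]
Since $W\leq C$ and $\int W\leq Ck$, we have $\|W\|_{L^{1/2s}}\leq Ck^{2s}$. H\"older's inequality and the Sobolev inequality $\|g\|_{L^{2/(1-2s)}}\leq C\|g\|_s$ then bound the right side by $Ck^{2s}\|g\|_s^2$. Consequently
\[
\Bigl|\int g\sum_if_i\Bigr|\leq\sum_i\|f_i\|_{-s}\|\chi_ig\|_s\leq Ck^s\|g\|_s\Bigl(\sum_i\|f_i\|_{-s}^2\Bigr)^{1/2},
\]
and \eqref{eq:sob} follows by duality.
\end{proof}

\subsection{One-dimensional Brownian motion}

\begin{proof}[Proof of Proposition~\ref{prop:bm}]
By Proposition~\ref{prop:fbm} and Theorem~\ref{thm:main}, it suffices to show that $\E\diam d^{(1)}_{[0,t]}\leq C\sqrt{t/\log t}$ for large $t$. Let $h=\frac13\sqrt{\log t}$, so that $p=\p(\max_{[0,1]}B\geq h)\geq t^{-1/8}$. Call a level $y\in h\Z$ \textbf{fast} if $B$ visits both $y$ and $y+h$ during some unit subinterval of $[0,t]$. Let $N$ be the number of levels visited by time $t$, and let $N'$ be the number of these that are not fast. Then $\E N\leq C\sqrt t/h$.

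Fix $y$. Let $\tau_1$ be its hitting time and let $\tau_{i+1}$ be the first visit to $y$ after $\tau_i+1$. Let $G$ be the first $i$ such that $B$ reaches $y+h$ during $[\tau_i,\tau_i+1]$, so that $\E G=1/p$. Since $\p(\tau_2-\tau_1>v)\leq Cv^{-1/2}$, Markov's inequality and Wald's identity give
\[
\p(\tau_{G+1}-\tau_1>\sqrt t)\leq t^{-1/2}p^{-1}\E\min\{\tau_2-\tau_1,\sqrt t\}\leq Ct^{-1/8}.
\]
This event is independent of $\tau_1$. The expected number of levels first visited during $[t-\sqrt t,t]$ is $O(t^{1/4})$. It follows that $\E N'\leq Ct^{3/8}$.

Outside an event of probability at most $Cte^{-c\log^2t}$, the oscillation of $B$ exceeds $h$ on every subinterval of $[0,t]$ of length $\log^3t$. Any two times whose values differ by at most $h$ are then within distance $\log^3t+2$, since $B$ passes from one value to the other during some interval on which it stays between them. If $y$ is fast, any two times with values $y$ and $y+h$ are within distance $3$. Proceeding level by level, we bound the diameter by $3N+(N'+2)(\log^3t+2)$. On the exceptional event it is at most $t$, and the claim follows.
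\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}

The three examples share a construction. On certain random intervals we build a H\"older function that traverses its range five times, and we glue distant points at which this function agrees. The function gives lower bounds on distances, while the many traversals give a path many routes to choose from. Throughout this section $\nu=1$, so that $m(t)=\E d^{(1)}_{[0,t]}(0,t)$.

\subsection{Cells}

Take a Poisson process on $\R\times(0,\infty)$ with intensity $y^{-2}dx\,dy$. Splitting a bounded interval at the highest point above its interior produces two \textbf{children}, and iterating produces its \textbf{descendants}. For a deterministic interval, the splitting ratios are independent and uniform on $[0,1]$. A \textbf{cell} is a closed interval whose endpoints both carry Poisson points higher than all the points in between. Two cells are nested or have disjoint interiors. The cells contained in a deterministic interval are exactly its descendants that touch neither endpoint.

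Give the Poisson points independent marks, and give each cell the mark of its splitting point. The mark declares a cell to be \textbf{open} with probability $q\in(\frac12,1)$, and \textbf{closed of type $i$} with probability $p_i>0$, where $\sum_ip_i=1-q$. It also gives each closed cell $J$ a \textbf{depth} $b(J)\in[1,\infty)$, whose law may depend on the type.

For a deterministic interval $P$, let $\cT(P)$ be the tree of intervals obtained by splitting $P$ repeatedly and stopping at closed cells, with the root and leaves included. Put $V_\sigma(P)=\sum_{I\in\cT(P)}|I|^\sigma$. This has the law of $|P|^\sigma V_\sigma(U)$.

\begin{lemma}\label{lem:V}
If $2q-1<\sigma\leq1$ then all moments of $V_\sigma(U)$ are finite.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
The corresponding sum for a cell $J$, divided by $|J|^\sigma$, satisfies $R=1+\zeta(\xi^\sigma R'+(1-\xi)^\sigma R'')$. Here $\zeta$ is Bernoulli$(q)$, $\xi$ is uniform, and $R',R''$ are copies of $R$, all independent. The variable $X=\zeta(\xi^\sigma+(1-\xi)^\sigma)$ lies in $[0,2]$ and has mean $a=2q/(1+\sigma)<1$. Put $s=1-a$ and $u=s^2/2$. If $\E e^{uR'}\leq e^s$, then Jensen's inequality and Hoeffding's lemma give
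\[
\E e^{uR}\leq e^u\E e^{sX}\leq e^{u+as+s^2/2}=e^s.
\]
Applying this inductively to the sums over finitely many generations shows that $\E e^{uR}\leq e^s$.

In generation $n\geq1$, exactly two descendants of $U$ are not cells. Each has as its length a product of $n$ independent uniform variables, and has one child that is a cell. The claim follows from Minkowski's inequality.
\end{proof}

The \textbf{successors} of a cell are the maximal closed cells strictly contained in it. Fix parameters $\sigma_i\in(0,1)$ and $A_i\geq2$ for each type; we omit the index when the type is clear. Divide each cell into five equal \textbf{fifths}. A successor $I$ of a closed cell $J$ is \textbf{regular} if it has the same type as $J$, lies in the interior of a fifth of $J$, and satisfies $|J|/A<|I|<2^{-1/\sigma}|J|$. Given a family of closed cells, consider the following condition on $J$:
\begin{equation}\label{eq:good}
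\text{in each fifth of $J$, the regular successors in the family satisfy }\sum|I|^\sigma>|J|^\sigma .
\end{equation}
Call every closed cell $0$-good, and call it $(n+1)$-good if it satisfies \eqref{eq:good} for the family of $n$-good cells. A cell is \textbf{good} if it is $n$-good for all $n$. A cell has finitely many regular successors, so a closed cell is good if and only if it satisfies \eqref{eq:good} for the family of good cells. Goodness does not depend on the depths.

\begin{lemma}\label{lem:good}
Let $q^*\in(\frac12,1)$ and $0<p^*\leq1-q^*$. There exist $A$ and $z>0$ such that a cell of type $i$ is good with probability at least $z$ whenever $A_i=A$ and $(q,p_i,\sigma_i)$ is sufficiently close to $(q^*,p^*,2q^*-1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $\Psi(z)$ be the probability of \eqref{eq:good} when each successor is retained in the family independently with probability $z$. The function $\Psi$ is increasing, and the probability of being good is the limit of its iterates at $1$. It therefore suffices to find $z>0$ with $\Psi(z)\geq z$.

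First take $(q,p_i,\sigma)=(q^*,p^*,2q^*-1)$. For an open cell, let $Y_n$ be the sum of $|I|^\sigma$ over the open descendants in generation $n$ that are reached through open cells. This is a martingale, since $2q/(1+\sigma)=1$. The analogous sum of $|I|^{2\sigma}$ has exponentially decaying mean. Thus $Y_n$ is bounded in $L^2$, and $\p(Y_\infty>0)>0$. Let $S_n$ be the sum of $|I|^\sigma$ over the retained successors of type $i$ in generations up to $n$. Then $S_n-(p_iz/q)\sum_{j<n}Y_j$ is a martingale, bounded in $L^2$ for the same reason. Hence $S_n\to\infty$ almost surely on $\{Y_\infty>0\}$, for any $z>0$.

With positive probability, the interior of each fifth of $J$ contains an open cell that is reached from $J$ through open cells, is shorter than $2^{-1/\sigma}|J|$, and has $Y_\infty>0$. Define $z$ to be one third of this probability. If $A$ and $n$ are large, then \eqref{eq:good} holds with probability greater than $2z$ using only the first $n$ generations. This event is described by finitely many marks and strict inequalities, so its probability is lower semicontinuous in $(q,p_i,\sigma)$.
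\end{proof}

From now on we assume that each type is good with positive probability and has $\sigma_i>2q-1$.

\subsection{Folding}

Let $J$ be good. For $1\leq r\leq5$, let $\cS_r(J)$ consist of the good regular successors in the $r$th fifth. We enlarge $\cS_1(J)$ by adding all good successors of the same type as $J$ that lie in the first fifth and have length at least $|J|/b(J)$. Write $\cS(J)$ for the union of these five finite sets.

There are continuous functions $\phi_J:\R\to[0,|J|^\sigma]$, equal to $0$ to the left of $J$ and to $|J|^\sigma$ to the right of $J$, such that
\begin{equation}\label{eq:phi}
\phi_J=\sum_{r=1}^5(-1)^{r-1}\min\Bigl\{|J|^\sigma,\sum_{I\in\cS_r(J)}\phi_I\Bigr\}.
\end{equation}
Indeed, start from linear interpolations and iterate \eqref{eq:phi}. By \eqref{eq:good}, each iterate has the stated range and boundary values. Successors have disjoint interiors, so the $n$th and $(n+1)$th iterates differ by at most $5^{-n\sigma}|J|^\sigma$.

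The function $\phi_J$ maps each fifth of $J$ onto $[0,|J|^\sigma]$. Moreover, induction on the number of closed cells between $I$ and $J$ gives the following property.
\begin{itemize}
\item[(P)] If $I\subseteq J$ is a closed cell, then either $\phi_J$ is constant on $I$, or $I$ is good of the same type and $|\phi_J(s)-\phi_J(t)|\leq|\phi_I(s)-\phi_I(t)|$ for all $s,t\in I$.
\end{itemize}
Fix a \textbf{tolerance} $\tau_i\geq0$ for each type. We let $\cX$ consist of the following pairs, each of which is said to belong to the cell producing it.
\begin{itemize}
\item A closed cell that is not good produces the pair of its endpoints.
\item A good cell $J$ of type $i$ produces all $\{s,t\}\subseteq J$ with $|s-t|\geq|J|/5$ and $|\phi_J(s)-\phi_J(t)|\leq\tau_i|J|^{\sigma_i}$.
\end{itemize}
This is a locally finite union of closed sets of pairs, and it satisfies (T) and (S). The restriction $\cX|_{[a,a+1]}$ is determined by the marked points above $[a-5,a+6]$, so $\cX$ has finite range.

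\subsection{Lower bounds}

Let $J$ be the cell between the two highest points above $U$. For $0<h\leq\frac14$, let $\mathcal E_i(h)$ be the event that $J\supseteq[h,1-h]$, that $J$ is good of type $i$, and that all cells of length at most $5$ strictly containing $J$ are open. There are finitely many such cells, and they and their marks are determined by the two highest points and the points outside $U$. Given these data, the splitting ratios and marks inside $J$ and inside the two components of $U\setminus J$ are independent, with their usual laws. In particular $\p(\mathcal E_i(h))>0$.

On $\mathcal E_i(h)$, each pair of $\cX|_U$ belongs to a closed cell that is contained in $J$ or misses its interior. By (P), the values of $\phi_J$ on such a pair differ by at most $\tau_i$. Writing $\omega$ for the modulus of continuity of $\phi_J$, Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:low}
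\Delta_U^t(0,1)\geq\frac1{6\max\{\omega(1/t),\tau_i\}}\qquad\text{on }\mathcal E_i(h),\text{ for }t\geq1.
\end{equation}

\begin{lemma}\label{lem:osc}
On $\mathcal E_i(h)$, the following hold for $\eps<\frac12$, with $\sigma=\sigma_i$.
\begin{enumerate}
\item Almost surely, $\omega(\eps)\leq2\max_{0\leq j<1/\eps}V_\sigma([j\eps,(j+1)\eps])$.
\item If $b\geq A_i$ and every cell of type $i$ in $U$ with length at least $\eps$ has depth at most $b$, then $\omega(\eps)\leq C(\sigma)b^{\sigma(1-\sigma)}\eps^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Let $P$ be an interval of length $\eps$. Every good cell $I$ satisfies
\[
\osc_P\phi_I\leq|I|^\sigma\qquad\text{and}\qquad\osc_P\phi_I\leq\sum_{I'\in\cS(I)}\osc_P\phi_{I'}.
\]
We expand $\osc_P\phi_J$ repeatedly using the second bound, discarding cells whose interiors miss $P$.

For the first claim, take $P=[j\eps,(j+1)\eps]$ and stop at cells contained in $P$. These are maximal closed cells in $P$, and hence belong to $\cT(P)$. At most two other cells remain at each stage, and their lengths tend to zero. Thus $\osc_P\phi_J\leq V_\sigma(P)$.

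For the second claim, stop at cells of length at most $L=b^{1-\sigma}\eps$. At most two stopped cells are not contained in $P$, and they contribute at most $2L^\sigma$. If $I$ is an expanded cell, then the members of $\cS(I)$ have length at least $|I|/b$, so those contained in $P$ contribute at most $\eps(b/|I|)^{1-\sigma}$. Each expanded cell has an endpoint of $P$ in its interior. The expanded cells therefore form at most two nested sequences, with lengths exceeding $L$ and successive ratios at least $5$. The total is at most $2L^\sigma+C\eps(b/L)^{1-\sigma}$, as required.
\end{proof}

By Lemma~\ref{lem:V} and a union bound, for each $\sigma'<\sigma_i$ the bound in the first claim is at most $\eps^{\sigma'}$ with probability tending to $1$ as $\eps\downarrow0$. It follows from \eqref{eq:low} that for each $\sigma'<\sigma_i$ there is $t_0$, \emph{not depending on the tolerances}, such that
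\begin{equation}\label{eq:lowmean}
m(t)\geq t^{\sigma'}\qquad\text{whenever }t\geq t_0\text{ and }t\tau_i\leq1.
\end{equation}

\subsection{Upper bounds}

In this subsection each jump costs $1$. Let $g_i(\ell)\leq\ell$ be the expected cost of crossing a good cell of type $i$ and length $\ell$, staying in the cell and using only the pairs that belong to it. A closed cell that is not good can be crossed at cost $1$.

To cross $[0,t]$, split it until every piece is a closed cell or has length at most $1$. Cross each closed cell using its own pairs, and walk across the remaining pieces. Let $f(t)\geq m(t)$ be the expected cost of doing so. Each interval that was split lies in $\cT([0,t])$ and has length greater than $1$, so there are at most $1+V_{\sigma'}([0,t])$ pieces for any $\sigma'>0$. Suppose that $\Lambda\geq1$ and that $g_i(\ell)\leq\beta\ell^\sigma+\Lambda$ for all $i$ and all $\ell\leq t$. Then Lemma~\ref{lem:V} gives
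\begin{equation}\label{eq:cross}
f(t)\leq C\beta t^\sigma+C\Lambda(1+t^{\sigma'}),\qquad\text{provided that }\sigma,\sigma'\in(2q-1,1],
\end{equation}
where $C=C(q,\sigma,\sigma')$.

The next lemma shows that cells of large depth act like the fast levels of Brownian motion.

\begin{lemma}\label{lem:fast}
Suppose that $\sigma_i=\theta$. There are positive constants $c,C,k_0$, not depending on the laws of the depths, with the following property. Let $k\geq k_0$ be a power of two, and suppose that a cell of type $i$ has depth at least $k^{1/\theta}$ with probability at least $\pi$. Then
\[
g_i(\ell)\leq Ck^{\theta-1}\ell^\theta\qquad\text{whenever }\pi\ell^c\geq e^{Ck}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
Define $L$ by $L^\theta=k^{1-\theta}/8$, and take $k_0$ large enough that $L\geq5A$. Let $z>0$ be the probability that a cell of type $i$ is good. Call a good cell $I$ \textbf{fast} if $\phi_I$ reaches $|I|^\theta$ within distance $1$ of the left endpoint of $I$.

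\medskip\noindent\textbf{The probability of being fast.} Let $I$ have type $i$ and length in $(L/A,L]$, and write $k=2^n$. Consider the following three requirements.
\begin{itemize}
\item The depth of $I$ is at least $k^{1/\theta}$, and its left child $I_0$ has length in $[\frac12,1]$. This has probability at least $\pi/2L$.
\item For $0\leq j<n$, the descendants of $I_0$ in generation $j$ are open and have splitting ratio within $2^{j-n-1}$ of $\frac12$. Those in generation $n$ are good of type $i$. Since $\sum_{j<n}2^j(n-j)\leq2k$, this has conditional probability at least $(qp_iz/4)^k$.
\item The right child of $I$ is open, and the good successors inside it already verify \eqref{eq:good} for $I$. This has conditional probability at least $qz/2$ if $k_0$ is large. Indeed, they verify \eqref{eq:good} for the right child itself, viewed as a cell of type $i$, with probability $z$. That condition involves finitely many strict inequalities, and the right child fills a proportion at least $1-A/L$ of $I$.
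\end{itemize}
If all three hold then $I$ is good. The $k$ descendants of $I_0$ in generation $n$ have length at least $\frac1{2k}\prod_{j\geq1}(1-2^{-j})\geq\frac1{8k}$. They belong to $\cS_1(I)$ because $8kL\leq k^{1/\theta}$. Since $k(8k)^{-\theta}\geq L^\theta$, the cell $I$ is fast. Thus a good cell with length in $(L/A,L]$ is fast with probability at least $\pi e^{-C_1k}$.

\medskip\noindent\textbf{Covering the range by fast cells.} Let $J$ be good of type $i$. Call $I\in\cS_r(J)$ \textbf{exact} if $r\geq2$ and the $r$th sum in \eqref{eq:phi} is at most $|J|^\theta$ throughout $I$. In this case $\phi_J=\pm\phi_I+\text{constant}$ on $I$. Regular successors have $|I|^\theta<|J|^\theta/2$. Hence the images of the exact successors in the $r$th fifth cover the lower half of $[0,|J|^\theta]$ when $r=3,5$, and the upper half when $r=2,4$. Every level therefore lies in the images of at least two exact successors.

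Now let $|J|=\ell>L$. Pass repeatedly to exact successors, stopping at cells of length at most $L$, which we call \textbf{targets}. Targets have length greater than $L/A$, so there are at most $\ell$ of them. The image $\phi_J(I)$ of a target is an interval of length $|I|^\theta$. Each level lies in at least $(\ell/L)^{2c}$ of these images, where $2c=\log2/\log A\leq1$.

The exploration uses only the positions, types and goodness of successors, and it determines the images. Conditionally on it, the targets are independent good cells of the given lengths. Choose $C$ so that $e^{Ck}\geq Le^{C_1k}$ for all $k$, and suppose that $\pi\ell^c\geq e^{Ck}$, which ensures that $\ell>L$. A given level then lies in the image of no fast target with conditional probability at most
\[
\exp\bigl(-(\ell/L)^{2c}\pi e^{-C_1k}\bigr)\leq\exp(-\ell^c).
\]
The endpoints of the images divide $[0,\ell^\theta]$ into at most $2\ell+1$ intervals. So the images of the fast targets cover $[0,\ell^\theta]$ outside an event of probability at most $(2\ell+1)\exp(-\ell^c)$. This event contributes $O(1)$ to $g_i(\ell)$.

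\medskip\noindent\textbf{Crossing the cell.} Any two points of $J$ with the same value of $\phi_J$ are joined by at most three jumps belonging to $J$, through points with that value in the first and last fifths. A minimal cover of $[0,\ell^\theta]$ by images of fast targets contains no level three times, so it has at most $2(A\ell/L)^\theta$ members. We can move between any two levels in one member using three jumps and a walk of length at most $1$. The total cost is $O((\ell/L)^\theta)=O(k^{\theta-1}\ell^\theta)$.
\end{proof}

\subsection{The three examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Use one type, with $\sigma_1=\theta$, tolerance zero, and $\p(b(J)\geq x)=1/x$ for $x\geq1$. By Lemma~\ref{lem:good} we may take $q$ slightly smaller than $(1+\theta)/2$. The exponent of $\cX$ is at least $\theta$ by \eqref{eq:lowmean}.

Apply Lemma~\ref{lem:fast} with $\pi=k^{-1/\theta}$ and $k$ comparable to a small multiple of $\log\ell$. Together with $g_1(\ell)\leq\ell$, this gives $g_1(\ell)\leq C\ell^\theta(\log(2+\ell))^{\theta-1}$ for all $\ell$. Fix $\sigma\in(2q-1,\theta)$. For $t\geq2$ and $\ell\leq t$ we then have $g_1(\ell)\leq Ct^{\theta-\sigma}(\log t)^{\theta-1}\ell^\sigma$. By \eqref{eq:cross} with $\sigma'=\sigma$, we obtain $m(t)\leq Ct^\theta(\log t)^{\theta-1}$. Thus the exponent is $\theta$, and Theorem~\ref{thm:main} supplies the matching lower bound.
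\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
Take $q=(1+\theta)/2$ and $p_i=2^{-i}(1-q)$ for $i\geq1$, and let all depths equal $1$. Lemma~\ref{lem:good} allows us to choose $\sigma_i=\theta+2\delta_i$ with $\delta_i>0$. Using \eqref{eq:lowmean}, choose $t_i\uparrow\infty$, independently of the tolerances, so that $\delta(1/t)\leq\delta_i$ for $t\geq t_i$, and so that $m(t)\geq t^{\theta+\delta_i}$ whenever $t\geq t_i$ and $t\tau_i\leq1$. Now set $\tau_i=1/N_i$, where $N_i\geq t_{i+1}$ is an odd integer. Considering each interval $[t_i,t_{i+1}]$ in turn gives $m(t)\geq t^{\theta+\delta(1/t)}$ for all $t\geq t_1$.

It remains to check that the exponent is at most $\theta$. A good cell $J$ of type $i$ can be crossed with $N_i$ jumps and no walking: alternate between its first and last fifths, increasing $\phi_J$ by $|J|^{\sigma_i}/N_i$ each time. Fix $n$, and run the crossing procedure of the previous subsection treating all types above $n$ as open. This replaces $q$ by $q_n=q+2^{-n}(1-q)$, and each remaining closed cell costs at most $\max_{i\leq n}N_i$. By \eqref{eq:cross} with $\beta=0$, the exponent is at most $2q_n-1$, which tends to $\theta$.
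\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(c)]
Use two types, with $p_1=p_2$, $\sigma_1=\sigma_2=\theta$, $A_1=A_2=A$, tolerance zero, and $q$ slightly smaller than $(1+\theta)/2$. Fix $\sigma'\in(2q-1,\theta)$. We will choose the depths so that the two types take turns at being much the cheaper to cross.

Let $k_0\geq A$ be a power of two that is large enough for Lemma~\ref{lem:fast}, and put $k_j=2^{j^2}k_0$. Let $i(j)\in\{1,2\}$ have the parity of $j$. For each $j\geq1$, give a cell of type $i(j)$ depth $k_j^{1/\theta}$ with probability $\pi_j>0$, and assign the remaining probability to depth $1$. By Lemma~\ref{lem:fast},
\begin{equation}\label{eq:gj}
g_{i(j)}(\ell)\leq Ck_j^{\theta-1}\ell^\theta+\Lambda_j\qquad\text{for all }\ell,
\end{equation}
where $\Lambda_j\geq1$ depends only on $k_j$ and $\pi_j$. Start with $\pi_1=\frac12$ and $\pi_2=\frac14$. For $j\geq2$, having chosen $\pi_j$, take $t_j\geq j$ so large that
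\[
(\Lambda_{j-1}+\Lambda_j)t_j^{\sigma'}\leq s_j/j,\qquad\text{where }s_j=k_{j-1}^{\theta-1}t_j^\theta,
\]
and then set $\pi_{j+1}=\min\{\pi_j/2,t_j^{-3}\}$. The exponent is $\theta$, by \eqref{eq:lowmean}, \eqref{eq:cross} and \eqref{eq:gj}. Write $X_j=\Delta_U^{t_j}(0,1)$. The constants below depend on neither $j$ nor $h$.

The expected sum of the squared lengths of the descendants of $U$ in generation $n$ is $(2/3)^n$. Hence the expected number of cells in $U$ of length at least $1/t_j$ is at most $3t_j^2$. With probability at least $1-6/t_j$, none of them has depth greater than $k_j^{1/\theta}$, and so those of type $i(j-1)$ have depth at most $k_{j-1}^{1/\theta}$. The second part of Lemma~\ref{lem:osc} and \eqref{eq:low} give
\begin{equation}\label{eq:c1}
\p\bigl(\mathcal E_{i(j-1)}(h)\cap\{X_j<cs_j\}\bigr)\longrightarrow0.
\end{equation}
In the other direction, \eqref{eq:cross} and \eqref{eq:gj} give $f(t)\leq Ck_{j-1}^{\theta-1}t^\theta+o(s_j)$ and $g_{i(j)}(t)=o(s_j)$, uniformly in $t\leq t_j$. On $\mathcal E_{i(j)}(h)$ we may cross $J$ and the two components of $U\setminus J$ separately. Therefore
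\begin{equation}\label{eq:c2}
\E X_j\leq Cs_j\qquad\text{and}\qquad\E\bigl[X_j\mid\mathcal E_{i(j)}(h)\bigr]\leq(Ch^\theta+o(1))s_j.
\end{equation}

Suppose that $X_j/a_j$ converges in probability to a finite limit $X$, for some constants $a_j>0$. By \eqref{eq:c1}, $u=\limsup_js_j/a_j$ is finite. This upper limit is attained along a subsequence of one parity, so \eqref{eq:c1} gives a type $i$ such that $X\geq cu$ almost surely on $\mathcal E_i(h)$, for every $h$. Along the other parity, \eqref{eq:c2} and Fatou's lemma give $\E[X\mid\mathcal E_i(h)]\leq Ch^\theta u$. Taking $h$ small forces $u=0$. The first bound in \eqref{eq:c2} then shows that $X=0$ almost surely.
\end{proof}

\end{document}
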